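\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ds}{\dot\sigma}
\newcommand{\Kx}{K^{\rm ex}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ih}{\tfrac{i}{2}}
\newcommand{\iq}{\tfrac{i}{4}}
\newcommand{\etac}{\eta_{\rm C}}
\newcommand{\bH}{\beta_{\rm H}}
\newcommand{\bL}{\beta_{\rm L}}
\newcommand{\thm}[1]{\medskip\noindent{\bf #1.}\ }

\title{Optimal relation between entropy production and heat current\\ in general quantum Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much entropy a quantum Markov process must produce in order to carry a heat current $J$.
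For classical and secular dynamics the known answer is $J^2\le\Theta\ds$.
We remove the secular assumption and prove two inequalities.
The first needs only the invariance of the Gibbs state and reads $J^2e^{-2\pi\kappa/|J|}\le\Theta\ds$, where $\kappa$ measures an excess Lamb shift.
The second holds under Kubo--Martin--Schwinger detailed balance and is quadratic, with the classical constant $1/2$ replaced by $2/\pi$.
Explicit models show that both $2\pi$ and $2/\pi$ are optimal.
In particular, Gibbs invariance alone implies no power-law trade-off.
For heat engines with bounded generators, finite power at the Carnot efficiency remains impossible, but the power may vanish as slowly as $1/|\ln(\etac-\eta)|$.
\end{abstract}

\section{Introduction}

The second law fixes the sign of the entropy production rate $\ds$ but does not relate it to the speed of a process.
Shiraishi, Saito and Tasaki~\cite{SST}, and in fuller form Shiraishi and Saito~\cite{SS}, supplied such a relation for the heat current: $|J|\le\sqrt{\Theta\ds}$.
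A heat engine therefore loses its power linearly as its efficiency $\eta$ approaches the Carnot value $\etac$.
This excludes a possibility that linear irreversible thermodynamics leaves open~\cite{BSC}.
For classical jump processes the result is very general, since each bath is only required to leave its Gibbs distribution invariant.

The quantum theory is less complete.
The quantum part of Ref.~\cite{SS} treats secular Lindblad equations, in which each jump changes the energy by a definite amount.
Later work includes speed limits~\cite{FSS}, the enhancement of $\Theta$ by coherence~\cite{TF,Toma}, and formulations through optimal transport and force--current structures~\cite{VS,YMNI}.
These studies also assume the secular form, or that each jump operator is proportional to the adjoint of a partner.
A second class of studies starts from a model of the bath~\cite{ST,FVS}, and its coefficients refer to that model.
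Meanwhile, many-body systems, whose level spacings are too small for the secular approximation, are now described by nonsecular equations with an exact Gibbs steady state.
Some satisfy Kubo--Martin--Schwinger (KMS) detailed balance~\cite{CKG,DLL,SA}, and others satisfy it only in combination with time reversal~\cite{PC}.
For such generators, recent work compares $\ds$ with a Fisher information~\cite{BCV} and with the Dirichlet form of $\sqrt\rho$~\cite{GW,Wang}.
To our knowledge, it has not been settled what Gibbs invariance or KMS detailed balance implies for the heat current.

In this paper we answer both questions for all finite-dimensional Lindblad equations.
Under KMS detailed balance the quadratic inequality survives, with an optimal coefficient larger than the classical one by the factor $4/\pi$.
Under Gibbs invariance alone it fails: with bounded Hamiltonian and generator, $\ds$ can be exponentially small in $1/|J|$.
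We prove the matching lower bound, with the optimal constant in the exponent.
Gibbs-preserving maps are known to be more powerful than thermal operations in converting states~\cite{FOR,TT}, and the failure found here is a finite-time counterpart of that fact.

Our starting point is to express $\ds$ through a function analytic in a strip.
This idea is due to Gao and Wang~\cite{GW,Wang}, who built on a trace functional of Kastoryano and Temme~\cite{KT}.
Our Lemma~1 is an endpoint form of the Poisson representation in Ref.~\cite{Wang}, with the boundary values written as squares, and we claim no priority for it.
The new steps are the conversion of this formula into bounds on currents and the models that saturate them.

Section~\ref{s:review} fixes the framework.
The two inequalities and their optimality are stated in Sec.~\ref{s:main}, first for one bath and then for several, and the inequalities are proved in Sec.~\ref{s:proof}.
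Section~\ref{s:models} recovers the secular results and constructs the optimal models.
Heat engines are treated in Sec.~\ref{s:engine}, and observables other than the energy in Sec.~\ref{s:general}.

\section{Brief review of quantum Markov processes}\label{s:review}

\subsection{Lindblad equation, heat and entropy production}

We set $\hbar=k_{\rm B}=1$ and work in a Hilbert space of arbitrary finite dimension.
We write $\av X=\Tr\rho X$, $\|X\|$ for the operator norm, and $\|X\|_2$ for the Hilbert--Schmidt norm.
A system with Hamiltonian $H$, attached to a bath at inverse temperature $\beta$, obeys $\dot\rho=-i[H,\rho]+\cL\rho$ with
\begin{equation}
\cL\rho=\sum_kL_k\rho L_k^\dagger-V\rho-\rho V^\dagger,\qquad V=\tfrac12A+iK,\qquad A=\sum_kL_k^\dagger L_k .
\end{equation}
The Hermitian operator $K$ is the Lamb shift.
All operators may depend on time.
The heat current into the bath and the entropy production rate~\cite{Spohn} are
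\begin{equation}\label{def}
J=-\Tr H\cL\rho,\qquad \ds=\dot S+\beta J,\qquad
\dot S=-\Tr(\cL\rho)\ln\rho=-\re\sum_k\av{L_k^\dagger[\ln\rho,L_k]} .
\end{equation}
If some $L_k$ does not map the support of $\rho$ into itself, then $\ds=+\infty$ and there is nothing to bound.
We exclude this case, and define $\rho^z$ and $\ln\rho$ to be zero on the kernel of $\rho$.

\subsection{Requirement for the generator}

For an operator $X$ and complex $z$ we put
\begin{equation}
X(z):=e^{iz\beta H}Xe^{-iz\beta H}=\sum_\omega e^{i\omega z}X_\omega .
\end{equation}
Thus $\omega$ runs over the Bohr frequencies in units of $1/\beta$.
The real part of $z$, denoted by $s$, is an auxiliary time unrelated to the time dependence of the protocol.
The dual transition rates of Ref.~\cite{SS} correspond to the \emph{dual jump operators} $\tilde L_k:=L_k(-\ih)^\dagger$.
We define
\begin{equation}
\Phi_s(X):=\sum_kL_k(s)^\dagger XL_k(s),\qquad
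\tilde\Phi_s(X):=\sum_k\tilde L_k(s)^\dagger X\tilde L_k(s),\qquad
\tilde A:=\sum_k\tilde L_k^\dagger\tilde L_k .
\end{equation}

Our only standing assumption is \emph{Gibbs invariance}, $\cL e^{-\beta H}=0$.
Multiplying by $e^{\beta H/2}$ on both sides, we see that it is equivalent to
\begin{equation}\label{inv}
\tilde A=V(-\ih)+V(-\ih)^\dagger .
\end{equation}
In frequency components this reads
\begin{equation}\label{Kex}
\tilde A_\omega-A_\omega=2i\sinh(\omega/2)\,\Kx_\omega,\qquad
\Kx:=K-\frac i2\sum_\omega\tanh(\omega/4)A_\omega .
\end{equation}
We call the Hermitian operator $\Kx$ the \emph{excess Lamb shift}.
A classical process and its dual have equal escape rates, and the proof in Ref.~\cite{SS} depends on this.
In the quantum case $\tilde A=A$ holds if and only if $\Kx$ commutes with $H$.

The stronger condition of \emph{KMS detailed balance} is
\begin{equation}\label{db}
\tilde\Phi_0=\Phi_0 .
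\end{equation}
It implies $\tilde\Phi_s=\Phi_s$ for all $s$, and $\tilde A=A$.
Any generator that is self-adjoint in the KMS inner product, up to a Hamiltonian term commuting with $H$, has a representation with $\tilde L_k=L_k$~\cite{FU,DLL}.
It therefore satisfies \eqref{db}.

\section{Setup and main result}\label{s:main}

\subsection{Simple case: a single bath}

Let $G:=H-C$, where $C$ is any Hermitian operator commuting with $H$, $K$ and all $L_k$.
Then $J=-\av{\cL^\dagger G}$.
The choice $C=\av H$ is always allowed, and we use it unless stated otherwise.
We introduce
\begin{align}
\cV&:=\sup_{s\in\mathbb R}\max\bigl\{\av{\Phi_s(G^2)},\ \av{GA(s)G},\ \av{\tilde\Phi_s(G^2)},\ \av{G\tilde A(s)G}\bigr\},\\
\kappa&:=\lambda\bigl(\sqrt{\av{G^2}}+3/\beta\bigr),\qquad \lambda:=\min_{K_0}\|\Kx-K_0\| ,
\end{align}
where $K_0$ runs over the Hermitian operators commuting with $H$.
The four entries of $\cV$ are rate-weighted energy fluctuations after and before a jump, for the process and for its dual.

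\thm{Theorem 1.1 (simple case)}
If the Gibbs state is invariant, then
\begin{equation}\label{main1}
|J|\,e^{-\pi\kappa/|J|}\le\sqrt{\Theta^{(1)}\ds},\qquad \Theta^{(1)}:=24\,\cV .
\end{equation}
The left-hand side is understood to be zero at $J=0$.

\thm{Theorem 1.2 (simple case)}
If in addition KMS detailed balance \eqref{db} holds, then
\begin{equation}\label{main2}
|J|\le\sqrt{\Theta^{(2)}\ds},\qquad
\Theta^{(2)}:=\frac2\pi\int_{-\infty}^\infty\frac{2\,ds}{\cosh2\pi s}\sum_k\bigl\langle[H,L_k(s)]^\dagger[H,L_k(s)]\bigr\rangle .
\end{equation}
\medskip

When $\tilde A=A$ we have $\kappa=0$, and \eqref{main1} is a quadratic trade-off.
This covers all classical, secular and KMS-detailed-balanced processes.
The weight $2/\cosh2\pi s$ in \eqref{main2} has unit integral.
Hence $\Theta^{(2)}$ is $2/\pi$ times the second moment of the energy exchange, averaged over a thermal time.
The corresponding factor in Refs.~\cite{SS,TF} is $1/2$.
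The next two statements show that these departures from the classical form cannot be avoided.

\thm{Theorem 2.1}
For every $\delta\in(0,2\pi)$ there is a sequence of Gibbs-invariant generators and states with the following properties.
The norms $\|H\|$, $\|K\|$, $\|A\|$ and the coefficient $\Theta^{(1)}$ are bounded, $\kappa$ stays between two positive constants, $0\ne J\to0$, and
\begin{equation}\label{sharp1}
\ds\le e^{-(2\pi-\delta)\kappa/|J|}.
\end{equation}

\thm{Theorem 2.2}
The supremum of $J^2/(\Theta^{(2)}\ds)$ over all states and all generators with KMS detailed balance equals $1$.
\medskip

By Theorem~2.1, the number $\pi$ in \eqref{main1} cannot be lowered, whatever constant replaces $24$.
Moreover, there is no exponent $p$ for which $|J|^p\le{\rm const}\cdot\ds$ holds with a constant depending only on $\beta$, $\|H\|$, $\|K\|$ and $\|A\|$.

\subsection{General case}

Let $\dot\rho=-i[H,\rho]+\sum_\mu\cL_\mu\rho$, where $\mu$ labels a bath and, if desired, a site at which that bath acts.
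Each $\cL_\mu$ leaves $e^{-\beta_\mu H}$ invariant and has its own $J_\mu$, $\ds_\mu$, $\kappa_\mu$ and $\Theta_\mu$.
We write $\ds$, $\kappa$, $\Theta^{(1)}$, $\Theta^{(2)}$ for the sums over $\mu$, and put $\cJ:=\sum_\mu|J_\mu|$.

\thm{Theorem 1.1}
We have $\cJ e^{-\pi\kappa/\cJ}\le\sqrt{\Theta^{(1)}\ds}$.

\thm{Theorem 1.2}
If every $\cL_\mu$ satisfies KMS detailed balance, then $\cJ\le\sqrt{\Theta^{(2)}\ds}$.
\medskip

Appendix~\ref{a:finite} bounds all the coefficients independently of the dimension.

\section{Proofs}\label{s:proof}

\subsection{Simple case: a single bath}

\subsubsection{Entropy production as a sum of squares}

Put $\xi:=\rho^{1/2}$ and $v_k(s):=\rho^{-is}L_k\rho^{1/2+is}$.
Integrals over $s$ run over the real line.
The following two lemmas are proved in Appendices~\ref{a:l1} and~\ref{a:l2}.

\thm{Lemma 1}
If the Gibbs state is invariant, then
\begin{equation}\label{sos}
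\ds=\frac\pi2\sum_k\int ds\left[\frac{\|L_k(s)\xi-v_k(s)\|_2^2}{\sinh^2\pi s}+\frac{\|\xi L_k(s-\ih)-v_k(s)\|_2^2}{\cosh^2\pi s}\right].
\end{equation}
\medskip

For a classical transition with probability flux $a$ and dual flux $b$, the $k$-th term equals $a\ln(a/b)+b-a$.
So \eqref{sos} takes the place of the decomposition into partial entropy productions used in Ref.~\cite{SS}.

The $v_k$ depend nonlinearly on $\rho$, and we eliminate them by pairing with analytic functions.
Call a function \emph{admissible} if it is analytic near the strip $-\frac12\le\im z\le0$, except for at most a simple pole at $z=0$, and decays there as $e^{-a|\re z|}$ for some $a>\pi$.
The argument $s-i0$ means that the pole is passed from below: $1/(s-i0)={\rm P}(1/s)+i\pi\delta(s)$.

\thm{Lemma 2}
For admissible operator-valued functions $M_k(z)$, define
\begin{align}
T&:=\sum_k\int ds\,\bigl[M_k(s-i0)^\dagger L_k(s)-L_k(s-\ih)M_k(s-\ih)^\dagger\bigr],\\
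\|M\|_\rho^2&:=\frac2\pi\sum_k\int ds\,\bigl[\sinh^2(\pi s)\|M_k(s)\xi\|_2^2+\cosh^2(\pi s)\|\xi M_k(s-\ih)\|_2^2\bigr].
\end{align}
Then $|\av T|\le\|M\|_\rho\sqrt{\ds}$.
\medskip

We always take
\begin{equation}\label{M}
M_k(z)=c_1(z)\,GL_k(z)-c_2(z)\,L_k(z)G
\end{equation}
with admissible scalar functions $c_1,c_2$.
Using $L_k(s-\ih)=\tilde L_k(s)^\dagger$ and $\re\av X=\re\av{X^\dagger}$, we obtain
\begin{align}
\re\av T&=\int ds\,\Bigl[\re c_1(s-i0)\,\av{\Phi_s(G)}+\re c_2(s-\ih)\,\av{\tilde\Phi_s(G)}\Bigr]-\re\av{EG},\label{T}\\
E&:=\int ds\,\Bigl[c_2(s-i0)A(s)+\overline{c_1(s-\ih)}\,\tilde A(s)\Bigr].
\end{align}
This is to be matched with
\begin{equation}\label{LG}
\av{\cL^\dagger G}=\av{\Phi_0(G)}-\re\av{2V^\dagger G}.
\end{equation}
For a scalar function we write
\begin{equation}\label{cnorm}
\|c\|^2:=\frac2\pi\int ds\,\bigl[\sinh^2(\pi s)|c(s)|^2+\cosh^2(\pi s)|c(s-\ih)|^2\bigr].
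\end{equation}

\subsubsection{Proof of Theorem 1.1 in the simple case}

We use the functions
\begin{equation}
f(z):=\tanh\pi z-\frac{8z^2}{\sinh2\pi z},\qquad r(\omega):=\frac1{\cosh^2(\omega/4)},
\end{equation}
and, for a real parameter $u$, the kernels
\begin{equation}\label{c12}
c_1(z):=-i\bigl[\coth\pi z-f(z-u)\bigr],\qquad c_2(z):=-i\bigl[\coth\pi z-f(z+\ih-u)\bigr].
\end{equation}
Their properties are established in Appendix~\ref{a:l3}.

\thm{Lemma 3}
(i) The kernels \eqref{c12} are admissible, and $\int f'(s)e^{i\omega s}ds=\omega r(\omega)/\sinh(\omega/2)$.

\noindent(ii) $\|c_1\|,\|c_2\|\le(4\sqrt2/\pi)\cosh\pi u$.

\noindent(iii) If $m(\omega)$ is one of $r(\omega)$, $\frac{\tanh(\omega/4)}{\omega/4}$, $\frac{\omega/4}{\sinh(\omega/4)}$, then $\|\sum_\omega m(\omega)X_\omega\|\le\|X\|$ for all $X$.
\medskip

\begin{proof}[Proof of \eqref{main1}]
Since $f$ is real on the real axis, $\re c_1(s-i0)=\delta(s)$ and $\re c_2(s-\ih)=0$.
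The integral in \eqref{T} is therefore $\av{\Phi_0(G)}$.

Next we compute $E$.
We have
\[
c_2(s-\ih)=-i[\tanh\pi s-f(s-u)],\qquad \overline{c_1(s-\ih)}=i[\tanh\pi s-f(s+\ih-u)].
\]
Integrate by parts, shift contours, and use Lemma~3(i) together with $\int(\tanh\pi s)'e^{i\omega s}ds=\omega/\sinh(\omega/2)$.
With $r_u:=e^{i\omega u}r(\omega)$ this gives
\begin{equation}\label{FT}
\int c_2(s-i0)e^{i\omega s}ds=\frac{e^{\omega/2}(1-r_u)}{\sinh(\omega/2)},\qquad
\int\overline{c_1(s-\ih)}\,e^{i\omega s}ds=\frac{e^{\omega/2}r_u-1}{\sinh(\omega/2)}.
\end{equation}
Equation \eqref{inv} and $A=V+V^\dagger$ give $e^{\omega/2}A_\omega-\tilde A_\omega=2\sinh(\omega/2)(V^\dagger)_\omega$.
With \eqref{Kex} we find, for $\omega\ne0$,
\begin{equation}\label{E}
E_\omega=\frac{e^{\omega/2}A_\omega-\tilde A_\omega+e^{\omega/2}r_u(\tilde A_\omega-A_\omega)}{\sinh(\omega/2)}
=2(V^\dagger)_\omega+2ie^{\omega/2}r_u\Kx_\omega .
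\end{equation}
At $\omega=0$ the two transforms in \eqref{FT} add up to $1$, and $A$ and $\tilde A$ have the same component.
So $E$ and the last expression in \eqref{E} both equal that component, and the identity holds for all $\omega$.

The term containing $\Kx$ contributes a total derivative in $u$.
To see this, define the Hermitian operators
\begin{equation}
X_1:=\sum_\omega\bigl(2-r(\omega)\bigr)\Kx_\omega,\qquad X_2:=\sum_\omega\frac{\tanh(\omega/4)}{\omega/4}\Kx_\omega .
\end{equation}
Because $r\cosh(\omega/2)=2-r$ and $r\sinh(\omega/2)=2\tanh(\omega/4)$, Eq.~\eqref{E} becomes
$E=2V^\dagger+2iX_1(u)+\partial_uX_2(u)$.
Since $C$ commutes with $X_1(u)$, we have $\re\av{2iX_1(u)G}=\av{i[X_1(u),H]}=-\beta^{-1}\partial_u\av{X_1(u)}$.
Comparing \eqref{T} with \eqref{LG}, we conclude that
\begin{equation}\label{JF}
\re\av T=-J-F'(u),\qquad F(u):=\re\av{X_2(u)G}-\beta^{-1}\av{X_1(u)} .
\end{equation}
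Replacing $\Kx$ by $\Kx-K_0$ changes $F$ only by a constant.
After this replacement, with the minimizing $K_0$, Lemma~3(iii) gives $\|X_1\|\le3\lambda$ and $\|X_2\|\le\lambda$.
Hence $|F(u)-F(u')|\le2\kappa$ for all $u,u'$.

The triangle inequality and the definition of $\cV$ give $\|M\|_\rho\le(\|c_1\|+\|c_2\|)\sqrt\cV$.
Lemmas~2 and~3(ii) then yield
\begin{equation}
|J+F'(u)|\le\frac{8\sqrt2}{\pi}\cosh(\pi u)\sqrt{\cV\ds}.
\end{equation}
Integrating over $-U\le u\le U$, we get
\begin{equation}
U|J|-\kappa\le\frac{8\sqrt2}{\pi^2}\sinh(\pi U)\sqrt{\cV\ds}.
\end{equation}
For $J\neq0$ choose $U=\kappa/|J|+1/\pi$ and use $\sinh x\le e^x/2$.
The result is $|J|\le(4\sqrt2\,e/\pi)\,e^{\pi\kappa/|J|}\sqrt{\cV\ds}$.
Since $32e^2/\pi^2<24$, this proves \eqref{main1}.
\end{proof}

\subsubsection{Proof of Theorem 1.2 in the simple case}\label{s:proof2}

\begin{proof}[Proof of \eqref{main2}]
In this proof $G$ may be any Hermitian operator.
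Take $c_1=c_2=c$ with the admissible kernel
\begin{equation}
c(z):=-i\bigl[\coth\pi z-\coth\pi(z-\iq)\bigr]=\frac{-1}{\sqrt2\,\sinh\pi z\,\sinh\pi(z-\iq)},
\end{equation}
so that $M_k=c(z)[G,L_k(z)]$.
The function $\coth\pi z$ has period $i$, so the terms with shifted argument cancel in the combination
\begin{equation}\label{C}
c(s-i0)+\overline{c(s-\ih)}=\delta(s)-{\rm P}\frac{2i}{\sinh2\pi s}.
\end{equation}
The real part of \eqref{C} is $\delta(s)$, and its Fourier transform is $1+\tanh(\omega/4)$.
By \eqref{db}, the integral in \eqref{T} is again $\av{\Phi_0(G)}$, and
$E=\sum_\omega(1+\tanh(\omega/4))A_\omega=2V^\dagger+2i\Kx$.
Therefore
\begin{equation}\label{TG}
\re\av T=\av{\cL^\dagger G-i[\Kx,G]} .
\end{equation}

On both boundary lines of the strip, $|c(z)\sinh\pi z|^2=1/\cosh2\pi s$.
Furthermore,
\[
\sum_k[G,L_k(s)]^\dagger[G,L_k(s)]=\Phi_s(G^2)-G\Phi_s(G)-\Phi_s(G)G+G\Phi_s(1)G ,
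\]
which by \eqref{db} is unchanged when $L_k$ is replaced by $\tilde L_k$.
The two lines thus contribute equally to $\|M\|_\rho^2$, and
\begin{equation}\label{ThG}
\|M\|_\rho^2=\Theta^G:=\frac2\pi\int\frac{2\,ds}{\cosh2\pi s}\sum_k\bigl\langle[G,L_k(s)]^\dagger[G,L_k(s)]\bigr\rangle .
\end{equation}
Finally set $G=H$.
Since $[\Kx,H]=0$, the right-hand side of \eqref{TG} is $-J$, and Lemma~2 gives \eqref{main2}.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorems 1.1 and 1.2]
We may discard the terms with $J_\mu=0$, as this only decreases $\kappa$, $\Theta$ and $\ds$.
Jensen's inequality with weights $|J_\mu|/\cJ$, the single-bath result, and the Schwarz inequality give
\begin{equation}\label{jensen}
\cJ e^{-\pi\kappa/\cJ}\le\sum_\mu|J_\mu|e^{-\pi\kappa_\mu/|J_\mu|}\le\sum_\mu\sqrt{\Theta_\mu\ds_\mu}\le\sqrt{\Theta\ds}.
\end{equation}
For Theorem~1.2 the same chain applies with $\kappa_\mu=0$.
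\end{proof}

\section{Concrete form of the bounds in some specific systems}\label{s:models}

\subsection{Case of secular generators}

Suppose that $L_k(s)=e^{i\omega_ks}L_k$, which includes classical jump processes.
Then $\Phi_s$ and $\tilde\Phi_s$ do not depend on $s$, and \eqref{Kex} gives $\tilde A=A$ and $[K,H]=0$.
Only the integral of each kernel now enters \eqref{T}, so a kernel of smaller norm can be used.
The kernel $c_0(z)=-i\pi z/(2\sinh^2\pi z)$ has integral $1/2$ along either line, and the two terms of $\|c_0\|^2$ are $1/6$ and $1/3$.

Under detailed balance, the choice $c_1=c_2=c_0$ and $G=H$ gives $J^2\le\Theta\ds$ with
$\Theta=\frac12\sum_k\av{[H,L_k]^\dagger[H,L_k]}$.
This is the result of Refs.~\cite{SS,TF}, with the same constant.
Without detailed balance, the choice $c_1=2c_0$, $c_2=0$ gives $\Theta=\frac23\av{\Phi_0(G^2)}+\frac43\av{GAG}$.
This has the form of the general classical coefficient of Ref.~\cite{SS}, in which both weights are $9/8$.

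\subsection{Case of rates controlled by an auxiliary system}

Theorems~2.1 and~2.2 both follow from one model.
A working medium has a ground state $|0\rangle$ and $D\ge2$ degenerate excited states $|m\rangle$, with projectors $\Pi_0$ and $\Pi_1$ onto the two levels.
It is accompanied by an auxiliary system, and we set
\begin{equation}
\beta H=h:=(\ln D)\,\Pi_1\otimes1+1\otimes h_{\rm a} .
\end{equation}
The Gibbs state of the medium is $\rho_0=\frac12\Pi_0+\frac1{2D}\Pi_1$.
Put $l_{m,+}=D^{-1/2}|m\rangle\langle0|$ and $l_{m,-}=|0\rangle\langle m|$.
For a Hermitian operator $B$ on the auxiliary system and a complex number $\ep$, define
\begin{equation}\label{model}
L_{m,\pm}:=l_{m,\pm}\otimes(1\pm\ep Y),\qquad Y:=B(\iq).
\end{equation}
The dual operators are
\begin{equation}\label{dual}
\tilde L_{m,\pm}=l_{m,\mp}\otimes(1\pm\bar\ep Y).
\end{equation}

Consider a state $\rho=\rho_0\otimes\rho_{\rm a}$ such that $Y$ preserves the support of $\rho_{\rm a}$.
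Write $\xi_{\rm a}=\rho_{\rm a}^{1/2}$ and $y(s)=\rho_{\rm a}^{-is}Y\rho_{\rm a}^{1/2+is}$.
In \eqref{sos}, all three operators $L(s)\xi$, $\xi L(s-\ih)$ and $v(s)$ have the same medium factor $l_{m,\pm}(s)\rho_0^{1/2}$.
Also, $\sum_m\|l_{m,\pm}\rho_0^{1/2}\|_2^2=1/2$ and $Y(s-\ih)=Y(s)^\dagger$.
Provided that $K$ is chosen to keep the Gibbs state invariant, Eqs.~\eqref{sos} and \eqref{def} give
\begin{align}
\ds&=\frac\pi2|\ep|^2\int ds\left[\frac{\|Y(s)\xi_{\rm a}-y(s)\|_2^2}{\sinh^2\pi s}+\frac{\|\xi_{\rm a}Y(s)^\dagger-y(s)\|_2^2}{\cosh^2\pi s}\right],\label{smodel}\\
\dot S&=2\ln D\,\re\av{\ep Y}-|\ep|^2\re\av{Y^\dagger[\ln\rho_{\rm a},Y]} .\label{Smodel}
\end{align}

\subsection{Case of a spin clock}\label{s:clock}

We first take $\ep$ real and let the auxiliary system be a clock of $N$ spins, with $N$ odd.
Fix $\alpha>4/\pi$, put $R:=N/\alpha$, and choose
\begin{equation}
h_{\rm a}=\frac{\pi}{4R}\sum_{j=1}^N\sigma^x_j,\qquad B={\rm sgn}\Bigl(\sum_{j=1}^N\sigma^z_j\Bigr),\qquad \ep=\frac1R .
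\end{equation}
The idea is as follows.
A clock pointing upward biases the medium toward excitation, and the opposite bias appears only after a rotation lasting $|s|\simeq R$.
In \eqref{sos}, such times carry the weight $e^{-2\pi R}$.

\begin{proof}[Proof of Theorem 2.1]
Below, ``const'' may depend on $\alpha$ and $D$ but not on $N$.
Note that $\|h_{\rm a}\|=\pi\alpha/4$, so $\|H\|$, $\|Y\|$ and $\|A\|$ are bounded.

\emph{The Lamb shift.}
Equations \eqref{model} and \eqref{dual} give $\tilde A-A=2\ep(\Pi_1-\Pi_0)\otimes(Y+Y^\dagger)$, and $(Y+Y^\dagger)_\omega=2\cosh(\omega/4)B_\omega$.
Evolution for a time $2R$ flips every spin, so $B(2R)=-B$.
Hence $B$ contains only frequencies with $e^{2i\omega R}=-1$.
It follows that $\Lambda:=-\frac12\int_0^{2R}B(s)ds$ has components $\Lambda_\omega=B_\omega/(i\omega)$ and norm at most $R$.
We define $K$ by setting
\begin{equation}
\Kx=4\ep\,(\Pi_1-\Pi_0)\otimes\sum_\omega\frac{\omega/4}{\sinh(\omega/4)}\Lambda_\omega .
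\end{equation}
Then \eqref{Kex} holds, so the Gibbs state is invariant.
Lemma~3(iii) gives $\|\Kx\|\le4$.
By Appendix~\ref{a:finite}, $\|K\|$ and $\Theta^{(1)}$ are bounded.

\emph{The entropy production.}
Let $|\Omega\rangle$ be the state with all spins up.
Take $\rho_{\rm a}=|\psi\rangle\langle\psi|$, where $|\psi\rangle\propto e^{-h_{\rm a}/4}|\Omega\rangle$ is normalized.
Since $Y=e^{-h_{\rm a}/4}Be^{h_{\rm a}/4}$, we have $Y|\psi\rangle=|\psi\rangle$ and $y(s)=\rho_{\rm a}$.
Both numerators in \eqref{smodel} equal
\begin{equation}
\|(Y(s)-1)\psi\|^2=\frac{\|e^{-h_{\rm a}/4}(B-1)e^{-ish_{\rm a}}\Omega\|^2}{\|e^{-h_{\rm a}/4}\Omega\|^2}\le4e^{\pi\alpha/4}p(s).
\end{equation}
Here $p(s)$ is the probability that a majority of the spins are flipped, when each is flipped independently with probability $\sin^2(\pi s/4R)$.
For $|s|\le R$ the Chernoff bound gives $p(s)\le|\sin(\pi s/2R)|^N$.

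We split the integral in \eqref{smodel} into three regions.
The region $|s|\le1$ contributes at most ${\rm const}\cdot(\pi/2R)^N$, which decays faster than any exponential in $R$.
For $|s|\ge1$ both weights are at most ${\rm const}\cdot e^{-2\pi|s|}$.
For $1\le|s|\le R$, put $x=R-|s|$ and use $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ to get
\begin{equation}
p(s)e^{-2\pi|s|}\le\exp\Bigl(-\frac{\alpha\pi^2x^2}{8R}+2\pi x-2\pi R\Bigr)\le e^{-(2\pi-8/\alpha)R}.
\end{equation}
For $|s|\ge R$ we use $p\le1$.
Altogether,
\begin{equation}\label{sclock}
\ds\le{\rm const}\cdot e^{-(2\pi-8/\alpha)R}.
\end{equation}

\emph{The current and $\kappa$.}
Equation \eqref{Smodel} gives $\dot S=2\ln D/R$, so
\begin{equation}\label{Jclock}
-\beta J=\dot S-\ds=\frac{2\ln D}{R}\,(1+o(1)).
\end{equation}
Since $\psi$ is a product state, the variance of $h_{\rm a}$ is at most $N(\pi/4R)^2\to0$.
Hence $\beta\sqrt{\av{G^2}}\to\frac12\ln D$ and $\beta\kappa\le2\ln D+12+o(1)$.
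Therefore
\begin{equation}\label{ratio}
\kappa/|J|\le R\,\bigl(1+6/\ln D+o(1)\bigr).
\end{equation}
Choose $\alpha$ and $D$ so large that $(2\pi-\delta)(1+6/\ln D)<2\pi-8/\alpha$.
Then \eqref{sclock} and \eqref{ratio} imply \eqref{sharp1} for large $N$.
Finally, Theorem~1.1 together with \eqref{sclock} and \eqref{Jclock} shows that $\kappa/|J|$ grows at least linearly in $R$.
So $\kappa$ is bounded away from zero.
\end{proof}

\subsection{Case of a mean field}

We now take $\ep=i\zeta$ with $\zeta$ real.
Then \eqref{dual} reads $\tilde L_{m,\pm}=L_{m,\mp}$.
With $\Kx=0$, the generator is Gibbs invariant and satisfies KMS detailed balance.

\begin{proof}[Proof of Theorem 2.2]
By Theorem~1.2 the supremum is at most $1$.
For the converse, let $g(z)=\sum_{j=1}^{d-1}b_j\sin\omega_jz$ be any finite sum with real $b_j$ and $\omega_j$.
On $\mathbb C^d$, with basis $|0\rangle,\dots,|d-1\rangle$, put
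\[
h_1=\sum_{j\ge1}\omega_j|j\rangle\langle j|,\qquad
B_1=id\sum_{j\ge1}b_j\bigl(|0\rangle\langle j|-|j\rangle\langle0|\bigr),\qquad
\rho_1=\frac1{2d}\Bigl(1+\sum_{j,j'\ge0}|j\rangle\langle j'|\Bigr).
\]
Then $\rho_1$ is an invertible density matrix and $\Tr\rho_1B_1(z)=g(z)$.
Let the auxiliary system consist of $N$ copies, with $h_{\rm a}=\sum_nh_1^{(n)}$, $B=N^{-1}\sum_nB_1^{(n)}$ and $\rho_{\rm a}=\rho_1^{\otimes N}$.

Each operator inside the norms in \eqref{smodel} has the form $N^{-1}\sum_nO^{(n)}\xi_{\rm a}$.
Its squared norm is $|\Tr\rho_1O|^2$, up to an error at most $\|O\|^2/N$.
The two one-body operators $O$ are bounded uniformly in $s$, and the first is of order $s$ near $s=0$.
Hence $\ds\to\zeta^2I[g]$ as $N\to\infty$, where
\begin{equation}
I[g]:=\frac\pi2\int ds\left[\frac{|g(s+\iq)-g(\iq)|^2}{\sinh^2\pi s}+\frac{|g(s-\iq)-g(\iq)|^2}{\cosh^2\pi s}\right].
\end{equation}
The norms of $Y$, $[h_{\rm a},Y]$ and $[\ln\rho_{\rm a},Y]$ are bounded uniformly in $N$.
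Using \eqref{Smodel} and $\sum_{m,\pm}l_{m,\pm}^\dagger l_{m,\pm}=1$, we therefore have, uniformly in $N$,
\begin{equation}
\beta J=2\zeta\ln D\,\im g(\iq)+O(\zeta^2),\qquad \beta^2\Theta^{(2)}=\frac2\pi(\ln D)^2+O(\zeta).
\end{equation}
Taking $N\to\infty$ and then $\zeta\to0$ gives
\begin{equation}\label{lim}
\frac{J^2}{\Theta^{(2)}\ds}\to\frac{2\pi\,(\im g(\iq))^2}{I[g]} .
\end{equation}

For $g(z)=\tanh\pi z$ we have $g(\iq)=i$, and both terms in the integrand of $I$ equal $4/\cosh2\pi s$.
Thus $I[g]=2\pi$, and the right-hand side of \eqref{lim} is $1$.
It remains to approximate this function by finite sums.
Take the Riemann sums, with mesh $1/n$ and cutoff $n$, of
\[
\tanh\pi z=\frac1\pi\int_0^\infty\frac{\sin\omega z}{\sinh(\omega/2)}\,d\omega\qquad(|\im z|<\tfrac12).
\]
On $|\im z|\le\frac14$ they converge pointwise and have uniformly bounded derivatives.
By dominated convergence, the corresponding values of \eqref{lim} tend to $1$.
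\end{proof}

\section{Application to heat engines}\label{s:engine}

\subsection{Trade-off inequality between efficiency and power}

Consider a piecewise continuous cycle of period $\tau$ between baths with $\bH<\bL$, after which $H$ and $\rho$ return to their initial values.
The engine absorbs $Q_{\rm H}$ from the hot bath and releases $Q_{\rm L}$ to the cold bath.
Its power is $P=(Q_{\rm H}-Q_{\rm L})/\tau>0$, its efficiency is $\eta=P\tau/Q_{\rm H}$, and $\etac=1-\bH/\bL$.
A bar denotes the average over a cycle.

\thm{Theorem 3}
If each bath leaves its instantaneous Gibbs state invariant, then
\begin{equation}\label{engine}
P\,e^{-2\pi\eta\bar\kappa/P}\le\bar\Theta^{(1)}\bL\,\eta(\etac-\eta).
\end{equation}
Under KMS detailed balance, $P\le\bar\Theta^{(2)}\bL\,\eta(\etac-\eta)$.

\begin{proof}
Apply the chain \eqref{jensen} with the sum over $\mu$ replaced by the time average.
This gives $\bar\cJ^2e^{-2\pi\bar\kappa/\bar\cJ}\le\bar\Theta\,\overline{\ds}$.
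The left-hand side increases with $\bar\cJ$, and $\bar\cJ\ge Q_{\rm H}/\tau=P/\eta$.
Since the entropy of the system is periodic,
\[
\overline{\ds}=(\bL Q_{\rm L}-\bH Q_{\rm H})/\tau=\bL(\etac-\eta)P/\eta .
\]
Combining these relations proves both statements.
\end{proof}

\subsection{Behavior of power near the Carnot efficiency}

Suppose that $\|H\|$, $\|K\|$ and $\|A\|$ stay bounded along a sequence of engines with $\eta\to\etac$.
Then $\bar\Theta^{(1)}$ and $\bar\kappa$ are bounded, and \eqref{engine} implies
\begin{equation}\label{log}
P=O\bigl(1/|\ln(\etac-\eta)|\bigr).
\end{equation}
Finite power at the Carnot efficiency is thus excluded for all such engines, whatever their dimension.
The logarithm cannot be improved.

\thm{Theorem 4}
For any $\bH<\bL$ there are a constant $a>0$ and a sequence of cyclic engines with Gibbs-invariant baths and uniformly bounded $\|H\|$, $\|K\|$, $\|A\|$, such that $0<P\to0$ and $\etac-\eta\le e^{-a/P}$.

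\begin{proof}
Use the model of Sec.~\ref{s:clock} with $D=\alpha=2$.
For the hot contact take the Hamiltonian $H_*=h/\bH$ and $\ep=1/R$.
For the cold contact take $H_*=h/\bL$ and $\ep=-1/R$.
The clock must be held in the state $\psi$, which we achieve by driving.
Let $\Pi=1\otimes|\psi\rangle\langle\psi|$ and, for each contact,
\begin{equation}
H_{\rm d}:=\tfrac i2[A,\Pi]-H_*-K .
\end{equation}
This operator is Hermitian and uniformly bounded.
During a contact of duration $\theta$, conjugate the Hamiltonian, the Lamb shift and the jump operators by $e^{iH_{\rm d}t}$.
Gibbs invariance then holds at each instant.
Afterwards, detach the bath and evolve for a time $\theta$ with the Hamiltonian $H_{\rm d}$, which undoes the rotation.
A cycle consists of these two strokes for each bath, so $\tau=4\theta$.

In the rotating frame, $H_{\rm d}$ is added to the Hamiltonian part of the generator, which becomes $\frac i2[A,\Pi]$.
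The jump-free evolution is then generated by $V'=\frac12(A-[A,\Pi])$, and $V'\Pi=\frac12\Pi A\Pi$.
Moreover, $L_{m,\pm}\Pi=(1\pm\ep)l_{m,\pm}\Pi$.
Hence the family of states $[(1-q)\Pi_0+q\Pi_1/D]\otimes|\psi\rangle\langle\psi|$ is exactly invariant, with
\begin{equation}
\dot q=2\ep-2(1+\ep^2)(q-\tfrac12).
\end{equation}
With the sign of $\ep$ alternating, this equation has a periodic solution $q=\frac12+O(\theta)$, which defines an exact cycle.

At $q=\frac12$ the two contacts have the same $\ds$, obeying \eqref{sclock}, and entropy change rates $\pm\gamma$ with $\gamma=2\ln2/R$.
As $\theta\to0$ we therefore have $\bH Q_{\rm H}/\theta\to\gamma-\ds$ and $\bL Q_{\rm L}/\theta\to\gamma+\ds$.
Consequently,
\begin{equation}
P\to\frac14\Bigl(\frac{\gamma-\ds}{\bH}-\frac{\gamma+\ds}{\bL}\Bigr),\qquad
\etac-\eta\to\frac{\bH}{\bL}\,\frac{2\ds}{\gamma-\ds}.
\end{equation}
The first limit is of order $1/R$, and the second is exponentially small in $R$.
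Choosing $\theta$ small enough for each large $N$ proves the claim.
\end{proof}

Known ways of approaching the Carnot efficiency at high power enlarge the coefficient $\Theta$, either through large rates~\cite{PE} or through collective coherence~\cite{TF,Toma}.
In Theorem~4, $\Theta^{(1)}$ stays bounded, and it is the linear form of the trade-off that fails.
What grows is the size of the clock and the frequency of the cycle.

\section{Entropy production inequality for general quantities}\label{s:general}

Equations \eqref{TG} and \eqref{ThG} were derived for an arbitrary Hermitian $G$.
Lemma~2 therefore gives the following statement.

\thm{Theorem 5}
Assume Gibbs invariance and KMS detailed balance.
Let $\cL'\rho:=\cL\rho+i[\Kx,\rho]$ be the generator with its energy-conserving Hamiltonian part removed.
Then, for every observable $G$,
\begin{equation}
|\Tr G\cL'\rho|\le\sqrt{\Theta^G\ds}.
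\end{equation}
\medskip

For $\|G\|\le1$, the sum over $k$ in \eqref{ThG} is at most $2\av{\Phi_s(G^2)}+2\av{GA(s)G}\le4\|A\|$.
Optimizing over $G$ gives a speed limit in trace norm,
\begin{equation}
\|\cL'\rho\|_1^2\le\frac8\pi\|A\|\,\ds .
\end{equation}
Relations between entropy production and approximate stationarity were obtained in Ref.~\cite{BCV} for the sampler of Ref.~\cite{CKG}.
The bound above holds for every generator satisfying \eqref{db}.

\section{Discussion}

We have found the optimal form of the current--dissipation trade-off for quantum Markov processes under each of two standard assumptions.
KMS detailed balance preserves the quadratic law, with the constant $2/\pi$.
Gibbs invariance alone gives an exponential law, with the constant $2\pi$.
The quantity that controls the departure from the quadratic law is $\tilde A-A$, the difference between the escape rates of the dual and the original process.
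It vanishes for classical processes, whereas for quantum processes only its average over the Heisenberg evolution has to vanish.

Several limitations should be noted.
The numbers $24$ and $3$ in $\Theta^{(1)}$ and $\kappa$ are not claimed to be optimal.
Both optimality statements use systems of growing dimension, so stronger bounds may hold at fixed dimension.
The coefficient $\Theta^{(2)}$ is extensive for local couplings, but $\Theta^{(1)}$ and $\kappa$ involve the fluctuation of the total energy unless a nontrivial $C$ is available.
Finally, we have not derived the clock model from a microscopic bath, and Gibbs-preserving maps can require large coherence resources~\cite{TT}.
The model shows that a quadratic trade-off in the quantum case must rest on more than the invariance of the Gibbs state.
It remains open whether equations that are detailed balanced only in combination with time reversal, such as that of Ref.~\cite{PC}, obey a bound stronger than Theorem~1.1.

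\appendix

\section{Proof of Lemma 1}\label{a:l1}

For operator-valued functions $M_k$, define
\begin{equation}
w_M(z):=\sum_k\Tr\bigl[L_k^\dagger\rho^{iz}M_k(z)\rho^{1-iz}\bigr].
\end{equation}
Cyclicity of the trace gives
\begin{equation}\label{cross}
\sum_k\Tr v_k(s)^\dagger M_k(s)\xi=w_M(s),\qquad \sum_k\Tr v_k(s)^\dagger\xi M_k(s-\ih)=w_M(s-\ih).
\end{equation}
We take $M_k(z)=L_k(z)$.
Since the $L_k$ preserve the support of $\rho$, we have $\sum_k\|v_k(s)\|_2^2=w_L(0)=\av A$.
Also $\sum_k\|L_k(s)\xi\|_2^2=2\re\av{V(s)}$.
By \eqref{inv}, $\sum_k\|\xi L_k(s-\ih)\|_2^2=\av{\tilde A(s)}=2\re\av{V(s-\ih)}$.
The two numerators in \eqref{sos}, summed over $k$, are therefore $\re\Xi(s)$ and $\re\Xi(s-\ih)$, where
\begin{equation}
\Xi(z):=2\av{V(z)}-2i\av K+\av A-2w_L(z).
\end{equation}
This function is entire, is bounded in the strip, and vanishes at $z=0$.

Integrate $\Xi(z)/\sinh^2\pi z$ around the strip, passing below the simple pole at $z=0$.
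Since $\sinh^2\pi(s-\ih)=-\cosh^2\pi s$, we obtain
\begin{equation}
{\rm P}\!\int\frac{\Xi(s)}{\sinh^2\pi s}ds+\int\frac{\Xi(s-\ih)}{\cosh^2\pi s}ds=-\frac i\pi\,\Xi'(0).
\end{equation}
Hence the right-hand side of \eqref{sos} equals
\begin{equation}
\tfrac12\im\Xi'(0)=\re\av{[\beta H,V]}-\re\sum_k\av{L_k^\dagger[\beta H+\ln\rho,L_k]} .
\end{equation}
The terms containing $H$ add up to $-\beta\av{\cL^\dagger H}=\beta J$, and the term containing $\ln\rho$ is $\dot S$. \qed

\section{Proof of Lemma 2}\label{a:l2}

By Cauchy's theorem, $\int w_M(s-i0)ds=\int w_M(s-\ih)ds$.
In view of \eqref{cross}, the terms containing $v_k$ cancel in
\begin{equation}
\sum_k\int ds\,\Bigl\{\Tr\bigl[(M_k(s-i0)\xi)^\dagger(L_k(s)\xi-v_k(s))\bigr]-\Tr\bigl[(\xi M_k(s-\ih))^\dagger(\xi L_k(s-\ih)-v_k(s))\bigr]\Bigr\}.
\end{equation}
This expression therefore equals $\av T$.
The difference $L_k(s)\xi-v_k(s)$ vanishes at $s=0$ and removes the pole, so the integral is an ordinary one.
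In the first term, multiply one factor by $\sinh\pi s$ and divide the other by it.
Do the same with $\cosh\pi s$ in the second term.
The Schwarz inequality and Lemma~1 then give $|\av T|\le\|M\|_\rho\sqrt{\ds}$. \qed

\section{Proof of Lemma 3}\label{a:l3}

We use the standard transforms
\begin{equation}\label{std}
\int\frac{\pi e^{i\omega s}}{\cosh^2\pi s}ds=\frac{\omega}{\sinh(\omega/2)},\qquad
\int\frac{8s\,e^{i\omega s}}{\sinh2\pi s}ds=r(\omega).
\end{equation}

(i) At $z=\pm\ih$, the functions $\tanh\pi z$ and $8z^2/\sinh2\pi z$ both have residue $1/\pi$.
So $f$ is analytic for $|\im z|<1$.
It is odd, and it tends to $\pm1$ as $\re z\to\pm\infty$ with an error $O(|z|^2e^{-2\pi|\re z|})$.
Hence $c_1$ and $c_2$ are admissible.
By \eqref{std},
\[
\int f'(s)e^{i\omega s}ds=\frac{\omega}{\sinh(\omega/2)}+\omega r'(\omega)=\frac{\omega r(\omega)}{\sinh(\omega/2)},
\]
and this identity extends analytically to $|\im\omega|<2\pi$.

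(ii) Put $\chi(z):=e^{\pi z}(1-f(z))$.
Since $f$ is odd,
\begin{equation}
c_1(z)\sinh\pi z=-\tfrac i2\bigl[e^{\pi u}\chi(z-u)+e^{-\pi u}\chi(u-z)\bigr].
\end{equation}
The same formula holds for $c_2$ with $u$ replaced by $u-\ih$.
We have $|\chi(\bar z)|=|\chi(z)|$, so the triangle inequality gives, for $j=1,2$,
\begin{equation}\label{chi}
\|c_j\|^2\le\cosh^2(\pi u)\cdot\frac2\pi\int\bigl[|\chi(s)|^2+|\chi(s-\ih)|^2\bigr]ds .
\end{equation}
Integration by parts and (i) give
\[
\Bigl|\int\chi(s)e^{i\omega s}ds\Bigr|=\Bigl|\frac{r(\omega-i\pi)}{\sinh((\omega-i\pi)/2)}\Bigr|=\frac2{\cosh^2(\omega/2)} .
\]
The transform of $\chi(s-\ih)$ has an additional factor $e^{-\omega/2}$.
By Plancherel's theorem, the factor multiplying $\cosh^2(\pi u)$ in \eqref{chi} is
\[
\frac1{\pi^2}\int\frac{4(1+e^{-\omega})}{\cosh^4(\omega/2)}d\omega=\frac8{\pi^2}\int\frac{d\omega}{\cosh^2(\omega/2)}=\frac{32}{\pi^2}.
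\]

(iii) By \eqref{std} and $\frac{\tanh(\omega/4)}{\omega/4}=\int_0^1r(x\omega)dx$, each of the three functions is the Fourier transform of a probability measure.
So $\sum_\omega m(\omega)X_\omega$ is an average of the operators $X(s)$, all of which have norm $\|X\|$. \qed

\section{Finiteness of $\Theta$ and $\kappa$}\label{a:finite}

Take $C=\av H$, so that $\|G\|\le2\|H\|$.
Equation \eqref{inv}, complete positivity of $\Phi_s$ and $\tilde\Phi_s$, and Lemma~3(iii) give
\begin{equation}
\|\tilde A\|\le2e^{\beta\|H\|}\|V\|,\qquad
\cV\le4\|H\|^2\max\{\|A\|,\|\tilde A\|\},\qquad
\|K-\Kx\|\le\frac\beta8\|[H,A]\| .
\end{equation}
Thus $\Theta^{(1)}$ and $\kappa$ are bounded in terms of $\beta$, $\|H\|$, $\|K\|$ and $\|A\|$, independently of the dimension and of the state.

Since $[H,L_k(s)]=[H,L_k](s)$, we also have
\begin{equation}
\Theta^{(2)}_\mu\le\frac2\pi\Bigl\|\sum_k[H,L_{\mu,k}]^\dagger[H,L_{\mu,k}]\Bigr\| .
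\end{equation}
Suppose that $H$ is a lattice Hamiltonian with bounded local interactions, and that the jump operators for each $\mu$ are localized around one site with uniformly bounded rates.
Then this norm is bounded independently of the system size.
So $\Theta^{(2)}$ grows at most linearly with the number of sites coupled to the baths.

\end{document}
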